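\documentclass[nofootinbib,amsmath,amssymb,aps,notitlepage]{revtex4-2}
\usepackage{amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Optimal Order-Dependent Maps in Borel Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A divergent expansion known to $N$ terms is often summed by re-expanding its Borel transform in a conformal or uniformizing variable. We determine the best accuracy that any method can guarantee for the Borel sum $f(x)$ when the Borel transform is allowed to grow exponentially. The least worst-case error is $\exp[-(h(x)+o(1))\Lambda_N]$. The scale $\Lambda_N$ is fixed by the Borel surface, and $h$ is an electrostatic potential in the physical $x$ plane. This rate is attained by explicit maps that depend on $N$, and it is not attained by the uniformizing map. For finitely many Borel singularities and exponential type $\sigma$, the error is $(\sigma/|x|)^{(C+o(1))N/\log^2N}$ on every sheet in $x$, with an explicit $C$, and the exponent improves on that of the uniformizing map by at least the factor $\pi^2/4$. For the cut plane, $h$ is given by Kepler's equation.
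\end{abstract}

\maketitle

\section{Introduction}

Borel summation assigns to a factorially divergent series the function
\begin{equation}
f(x)=\int_0^\infty dp\,e^{-xp}B(p)\sim\sum_{n\ge0}\frac{c_n}{x^{n+1}},
\qquad B(p)=\sum_{n\ge0}\frac{c_n}{n!}\,p^n .
\end{equation}
In practice one has only $c_0,\dots,c_{N-1}$, together with some knowledge of where $B$ is analytic and how fast it grows. We ask four questions about this situation:
\begin{enumerate}
\item How accurately do these data determine $f(x)$?
\item Which procedure reaches that accuracy?
\item Is it reached by uniformizing the Riemann surface of $B$?
\item How does the accuracy change when $x$ is continued to other sheets?
\end{enumerate}

Re-expansion in a conformal variable goes back to Ciulli and Fischer \cite{CF61}, and is a standard tool in the Borel plane \cite{LGZJ}. Caprini and Fischer \cite{CF00} gave conditions for the Laplace transform of the re-expanded series to converge. Costin and Dunne \cite{CD21} compared the Pad\'e, conformal and uniformizing methods, and singled out uniformization as the optimal one. Their optimality theorem \cite{CD22} concerns the value of $B$ at a given point of its Riemann surface, under bounds that depend only on the modulus of the uniformizing variable. In the physical plane, they computed errors for the model $B=(1+p)^\alpha$ \cite{CD20}. These have the form $e^{-cN^{2/3}}$ for Pad\'e-Borel summation and $e^{-cN^{4/5}}$ for Pad\'e-Conformal-Borel summation.

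Optimality for $B(p)$ does not carry over to $f(x)$. The error in the Laplace integral comes from points $p$ that recede to infinity with $N$. Also, the bound that makes the integral converge, $|B|\lesssim e^{\sigma|p|}$, is not a function of the modulus of the uniformizing variable. Here we solve the optimality problem for $f(x)$ itself, with the exact constant in the exponent. The solution covers slit planes, coverings of the plane with finitely many punctures, and the integer lattice of singularities met in nonlinear problems. The optimal procedure uniformizes only a part of the Borel surface, which grows with $N$ and has a specific shape.

Two older ideas enter the construction. Order-dependent mappings were introduced in the coupling plane by Seznec and Zinn-Justin \cite{SZJ,ZJ10}, with convergence proofs in \cite{GKS}; there a map of given shape is rescaled at each order. It is also remarked in \cite{CD22} that discarding parts of the Borel surface can help near its boundary at moderate orders. To our knowledge, the optimal shape, the rate and the matching lower bound found below are new.

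\section{Accuracy of Borel Summation: Potential Theory in the Physical Plane}

\subsection{Borel Surfaces and Growth Classes}

Let $B$ be analytic on a simply connected hyperbolic Riemann surface over the $p$ plane. We identify this surface with the half-plane $\Pi=\{\Re\xi>0\}$. The projection is an analytic function $p(\xi)$ with $p(1)=0$ and $p'(1)\neq0$, and the usual conformal or uniformizing variable is
\begin{equation}
z=\frac{\xi-1}{\xi+1},\qquad \log|z|\le-\frac{2\Re\xi}{|\xi+1|^2},\qquad
\log z=-\frac2\xi+O(\xi^{-3})\quad(\xi\to\infty).
\label{z}
\end{equation}
Knowing $c_0,\dots,c_{N-1}$ amounts to knowing the first $N$ Taylor coefficients of $B$ at $\xi=1$.

We place at $\xi=\infty$ the end of the surface along which the Laplace integral runs. Two kinds of end occur, with the models
\[
\text{sector: }\ m(\xi)=a\,\xi^\gamma,\qquad\qquad \text{cusp: }\ m(\xi)=a\,e^{b\xi},\qquad a,b,\gamma>0 .
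\]
We assume that for every $\epsilon>0$
\begin{equation}
|p(\xi)-m(\xi)|\le\epsilon|m(\xi)|+C_\epsilon\qquad\text{for }\Re\xi\ge\epsilon .
\label{A}
\end{equation}
This is verified for the standard surfaces in Section \ref{examples}. Write $\theta=\arg m$, which is $\gamma\arg\xi$ for a sector and $b\Im\xi$ for a cusp.

For a sector, let $\sigma(\theta)$ be a positive $C^2$ function on $[-\gamma\pi/2,\gamma\pi/2]$ with $\sigma+\sigma''>0$, for instance a constant. For a cusp, let $\sigma$ be a positive constant. Fix any function $M:(0,1)\to[1,\infty)$. The class $\mathcal B$ consists of the analytic functions on $\Pi$ such that, for every $\epsilon\in(0,1)$,
\begin{equation}
|B(\xi)|\le M(\epsilon)^{\omega}\,e^{(\sigma(\theta)+\epsilon)|m(\xi)|}\qquad\text{for }\Re\xi\ge\epsilon .
\label{B}
\end{equation}
Here $\omega=1$ for a sector, and $\omega=1+|\Im\xi|$ for a cusp, to allow for monodromy around $p=\infty$. Since $M$ is arbitrary, the finite singularities of $B$ can be of any strength. By (\ref{A}), writing $|p|$ for $|m|$ in (\ref{B}) only changes $M$.

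Let $C_\theta$ be the contour that starts at $\xi=1$, follows $|\xi|=1$ (sector) or $\Re\xi=1$ (cusp) up to the line $\arg m=\theta$, and then follows that line to infinity. The Borel sum is
\begin{equation}
f(x)=\int_{C_\theta}e^{-xp}B\,dp,\qquad
x\in\Pi_\theta=\{|\arg x+\theta|<\tfrac\pi2,\ \Re(xe^{i\theta})>\sigma(\theta)\},
\end{equation}
with $x$ on the Riemann surface of the logarithm. By Cauchy's theorem these integrals define one function on $G=\bigcup_\theta\Pi_\theta$. The union is over $|\theta|<\gamma\pi/2$ for a sector. For a cusp it is over all real $\theta$, so that $G=\{|x|>\sigma\}$.

The least error that can be guaranteed from $N$ coefficients is
\begin{equation}
E_N(x)=\inf_{\mathcal A}\ \sup_{B\in\mathcal B}\ |f(x)-\mathcal A(c_0,\dots,c_{N-1})| ,
\end{equation}
where $\mathcal A$ runs over all functions of $N$ variables, linear or not.

\subsection{The Optimal Rate}

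For a sector put $\nu=1/(\gamma+1)$. Let $H$ be the conformal map of $G$ onto $\Pi$ with $H(x)=x^\nu+o(1)$ at infinity; its existence is shown in Lemma \ref{geom}. Define
\begin{align}
\text{sector:}\qquad& h(x)=\Re H(x), & \Lambda_N&=(\gamma+1)\,a^\nu\,(2N/\gamma)^{\gamma\nu},\label{defs}\\
\text{cusp:}\qquad& h(x)=\log(|x|/\sigma), & \Lambda_N&=\sigma a\,e^{L}=\frac{\pi^2bN}{2L^2}.\label{defc}
\end{align}
The last equality defines $L=L_N$, and $L\sim\log N$.

\begin{theorem}\label{main}
Assume (\ref{A}). For every $M$ and every $x\in G$,
\[
E_N(x)=\exp\big[-(h(x)+o(1))\,\Lambda_N\big],\qquad N\to\infty .
\]
The rate is attained by the linear approximants (\ref{methods}) and (\ref{methodc}), applied after the shift of Section \ref{common}.
\end{theorem}

The usual method expands $B=\sum\hat c_nz^n$ and integrates the first $N$ terms:
\[
U_N(x)=\sum_{n<N}\hat c_nJ_n(x),\qquad J_n(x)=\int_{C_\theta}e^{-xp}z^n\,dp .
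\]

\begin{theorem}\label{fixed}
Let $\sigma$ be constant. Put $h_0=\Re x^\nu-\sigma^\nu$ for a sector, and $h_0=\frac4{\pi^2}\log(|x|/\sigma)$ for a cusp. Then $h_0<h$ throughout $G$. For the function $B=e^{\sigma m}\in\mathcal B$ and every $x\in G$,
\[
\limsup_{N\to\infty}\Lambda_N^{-1}\log|f(x)-U_N(x)|\ \ge\ -h_0(x).
\]
Thus the fixed map is not optimal at any point of $G$, and it can diverge where $h_0<0$.
\end{theorem}

\noindent{\bf Comments:}
\begin{itemize}[label=$\circ$]
\item The function $h$ is the potential in $G$ when $\partial G$ is a grounded conductor and the source is at infinity. The lower bound in Theorem \ref{main} applies to every method, including all Pad\'e variants.
\item For a cusp the error is $(\sigma/|x|)^{(1+o(1))\Lambda_N}$, which decays faster than any stretched exponential. So $N$ terms of the divergent series are worth about $\pi^2bN/(2\log^2N)$ terms of a series that converges for $|x|>\sigma$. The rate does not depend on $\arg x$, so it also holds for Stokes discontinuities.
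\item The case $\sigma>0$ is a natural one. Since $f$ is analytic in $G$, any singularity of $f$ at finite coupling, such as a phase transition, bounds $\sigma$ from below.
\end{itemize}

\subsection{Steps Common to Both Types of End}
\label{common}

We write $\Lambda=\Lambda_N$. All $o(\cdot)$ estimates are for fixed $x$ and are uniform in $B\in\mathcal B$.

{\bf Shift:} the substitution $\xi\to\epsilon_0+(1-\epsilon_0)\xi$ fixes $\xi=1$, and leaves $f$ and $G$ unchanged. It replaces $a$ by $a(1-\epsilon_0)^\gamma$ for a sector, and $(a,b)$ by $(ae^{b\epsilon_0},b(1-\epsilon_0))$ for a cusp. After it, (\ref{A}) and (\ref{B}) hold on all of $\Pi$ for each $\epsilon$, with new constants. Asymptotically, $\Lambda$ is multiplied by a factor that tends to $1$ as $\epsilon_0\to0$. It therefore suffices to prove the upper bound after a fixed shift, and then to let $\epsilon_0\to0$ slowly with $N$. We may thus assume
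\begin{equation}
|B|\le\exp[\sigma(\theta)|m|+o(\Lambda)]
\label{bound}
\end{equation}
wherever $|m|=O(\Lambda)$ and, for a cusp, $|\Im\xi|=O(L^2)$.

{\bf The contour:} by (\ref{A}) and Cauchy's estimate, $p'/m'\to1$ at infinity in closed subsectors of $\Pi$ (sector), or as $\Re\xi\to\infty$ (cusp). On the part of $C_\theta$ where $|m|=O(\Lambda)$ we have $p=m+o(\Lambda)$, and this part has length $O(\Lambda)$ in $p$. For $x\in\Pi_\theta$ and fixed $R>0$, the part $|m|\ge R\Lambda$ contributes to $f(x)$ at most
\begin{equation}
\exp\big[-(\Re(xe^{i\theta})-\sigma(\theta))R\Lambda+o(\Lambda)\big].
\label{tail}
\end{equation}

{\bf Truncation:} let $[F]_N$ denote the first $N$ terms of the Taylor series of $F$ at $w=0$. If $|F|\le K$ for $|w|<1$, then Cauchy's estimate and Schwarz's lemma give
\begin{equation}
|F-[F]_N|\le(N+1)K|w|^N .
\label{schwarz}
\end{equation}

{\bf Lower bounds:} we use the standard argument of optimal recovery \cite{Osipenko}. Suppose that $B^*$, which may depend on $N$, vanishes to order $N$ at $\xi=1$ and satisfies (\ref{bound}) uniformly on all of $\Pi$. Then, for a suitable factor $e^{-o(\Lambda)}$, the functions $\pm e^{-o(\Lambda)}B^*$ lie in $\mathcal B$ and have the same data. Hence the Borel sum $f^*$ of $B^*$ satisfies
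\begin{equation}
E_N(x)\ge e^{-o(\Lambda)}|f^*(x)| .
\label{lower}
\end{equation}
To exclude cancellation in $f^*$ we use the following form of the saddle point method.

\begin{lemma}\label{saddle}
Let $\psi$ be analytic in a disk about $v_0$, with $\psi'(v_0)=0$. Suppose that $\Re\psi$ has a nondegenerate maximum at $v_0$ along a line $\ell$. Let $F_N$ be analytic and zero-free in the disk, with $\Lambda^{-1}\log|F_N|\to\Re\psi$ uniformly. Then for every short enough segment $I\subset\ell$ centered at $v_0$,
\[
\Lambda^{-1}\log\Big|\int_IF_N\,dv\Big|\to\Re\psi(v_0).
\]
\end{lemma}

\begin{proof}
Up to a constant phase, $F_N=e^{\Lambda\psi_N}$ with $\psi_N\to\psi$ locally uniformly. By Hurwitz's theorem $\psi_N'$ has a zero $v_N\to v_0$. Translate $I$ by $v_N-v_0$; the two connecting segments contribute exponentially less than $e^{\Lambda\Re\psi(v_0)}$. On the new segment, $\Re\psi_N(v)\le\Re\psi_N(v_N)-c|v-v_N|^2$ with $c>0$. Rescaling $v-v_N$ by $\Lambda^{-1/2}$ and using dominated convergence gives the value $\Lambda^{-1/2}(C+o(1))e^{\Lambda\psi_N(v_N)}$, with $C\ne0$.
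\end{proof}

\section{Borel Surfaces With a Sector at Infinity}

\subsection{Geometry of the Physical Domain}

The optimal map of the Borel plane is built from the conformal map of the physical domain. Put
\[
X=H^{-1}:\Pi\to G,\qquad P(t)=\frac1{X'(t)}=H'(X(t)),\qquad V(t)=X(t)P(t)-\nu t .
\]

\begin{lemma}\label{geom}
The map $H$ exists. The derivative $X'$ is continuous and nonzero on the closed half-plane, and:
\begin{enumerate}[label=(\roman*)]
\item As $t\to\infty$, $P=\nu t^{-\gamma}(1+O(t^{-2}))$ and $V\to0$.
\item In $\Pi$, $|\arg P|<\gamma\pi/2$, $\Re(X''/X')>0$, and $\Re V\ge\sigma(\arg P)|P|$.
\item For $|\theta|<\gamma\pi/2$, the set $\Gamma_\theta=\{\arg P=\theta\}$ is an arc parametrized by $\Re t\in(0,\infty)$, and $X(\Gamma_\theta)\subset\Pi_\theta$. Along it, $r=|P|$ decreases strictly from some $r_\theta$ to $0$, while $s=\Re(Xe^{i\theta})$ increases strictly from $\sigma(\theta)$, with $r\,ds=d\Re t$. Moreover $\inf_\theta r_\theta>0$.
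\item For $t\in\Gamma_\theta$, on the line through $X(t)$ parallel to $\partial\Pi_\theta$, the function $h$ has its unique minimum at $X(t)$, and this minimum is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines $\partial\Pi_\theta$ have the envelope $y_\theta=e^{-i\theta}(\sigma-i\sigma')$, and $dy_\theta/d\theta=-ie^{-i\theta}(\sigma+\sigma'')$. Since $\arg y_\theta$ is strictly decreasing, $\partial G$ consists of this arc and the two half-lines tangent to it at its ends. The inward normal at $y_\theta$ is $e^{-i\theta}$.

The map $y\mapsto y^{-\nu}$ sends $G$ onto a Jordan domain. Near $0$ its boundary has the form $\pm i\eta(1\pm i\sigma_\pm\eta^{\gamma+1})^{-\nu}$, with $\eta\ge0$ and $\sigma_\pm=\sigma(\pm\gamma\pi/2)$. So the whole boundary is $C^{1,1}$. By the Kellogg--Warschawski theorem \cite{Pommerenke}, the derivative of a Riemann map of such a domain extends continuously and without zeros to the closure. This gives a conformal map $X:\Pi\to G$ with the stated regularity, and with $X\sim t^{\gamma+1}$, $X'\sim(\gamma+1)t^\gamma$.

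At a boundary point, $X'$ points along the inward normal. Hence, going up the imaginary axis, $\arg X'$ increases from $-\gamma\pi/2$ to $\gamma\pi/2$, and it is constant on the preimage of each half-line. The function $(\nu X')^{1/\gamma}\sim t$ is therefore imaginary for large imaginary $t$. By reflection it equals $t+ic+O(1/t)$ with $c$ real, and a vertical translation of $t$ makes $c=0$. This gives the expansion of $P$. Integrating, $X=t^{\gamma+1}+o(|t|^\gamma)$. Thus $V\to0$ and $H(y)=y^\nu+o(1)$.

The bounded harmonic function $\arg X'$ is the Poisson integral of its monotone boundary values. So $|\arg X'|<\gamma\pi/2$, and its vertical derivative $\Re(X''/X')$ is positive. On the boundary, $\Re V=\sigma(\arg P)|P|$. The right side is bounded, and it is subharmonic in $\Pi$ because $\sigma+\sigma''>0$. The maximum principle completes (ii).

On each vertical line in $\Pi$, $\arg X'$ takes the value $-\theta$ exactly once. The resulting arc $\Gamma_\theta$ starts at the preimage of $y_\theta$, so $r_\theta$ is bounded below by compactness of the envelope. Along $\Gamma_\theta$, $d\log X'$ is real. Therefore
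\[
d\Re t=\Re(X'/X'')\,d\log|X'|,\qquad ds=\Re(e^{i\theta}X'dt)=r^{-1}\,d\Re t ,
\]
which proves (iii). In particular, $|\arg y+\arg H'(y)|<\pi/2$ for all $y\in G$.

On the line in (iv), $h\to\infty$ at both ends. At a critical point $y$ of $h$ on the line, $\arg H'(y)=\theta+k\pi$ for an integer $k$. Since also $|\arg y+\theta|<\pi/2$, we get $k=0$. So $y\in X(\Gamma_\theta)$, and $y=X(t)$ because $s$ is strictly monotone. The second derivative of $h$ along the line at this point is $|P|^2\Re(X''/X')>0$.
\end{proof}

Fix $x\in G$. For the rest of this section let $\theta=\arg H'(x)$ and $s_x=\Re(xe^{i\theta})$, and put
\[
\psi(t)=(X(t)-x)P(t)-t .
\]
On $\Gamma_\theta$ we have $\Re\psi=r(s-s_x)-\Re t$, so that $d\Re\psi=(s-s_x)\,dr$. Hence
\begin{equation}
\Re\psi\le-h(x)\quad\text{on }\overline{\Gamma}_\theta,\qquad\text{with equality only at }t=H(x).
\label{psimax}
\end{equation}
As a function of $P$, the phase satisfies $d\psi/dP=X-x$. So this maximum is at a saddle point, and it is nondegenerate because $ds/dr<0$.

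\subsection{The Order-Dependent Transform}

Put $\rho=(\Lambda/a)^{1/\gamma}$. The definition (\ref{defs}) gives
\begin{equation}
\frac{2N}{\rho\,\nu^{1/\gamma}}=(1-\nu)\Lambda .
\label{scale}
\end{equation}
The new map of the Borel surface is
\begin{equation}
\xi=\rho\,P(t)^{1/\gamma},\qquad\text{that is,}\qquad m=\Lambda P(t).
\label{map}
\end{equation}
By Lemma \ref{geom}(ii) and (iii), it maps $\Pi$ one-to-one onto a bounded part of $\Pi$. The image contains the half-disk $|\xi|<\delta\rho$ for some fixed $\delta>0$. For large $N$, let $t_0$ be the preimage of $\xi=1$. By (i), $t_0\sim\rho\,\nu^{1/\gamma}$.

{\bf Order-dependent approximant (sector):} expand $e^{-\Lambda V}B$ in the disk variable $w$, truncate, and integrate over the mapped region:
\begin{equation}
w=\frac{t_0-t}{\bar t_0+t},\qquad B_N=e^{\Lambda V}\,[e^{-\Lambda V}B]_N,\qquad
f_N(x)=\int_{C_\theta,\ |m|<\Lambda r_\theta}e^{-xp}B_N\,dp .
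\label{methods}
\end{equation}
The result depends linearly on $c_0,\dots,c_{N-1}$, and on nothing else about $B$.

\begin{proof}[Proof of the upper bound]
By (\ref{bound}) and Lemma \ref{geom}(ii), $|e^{-\Lambda V}B|\le e^{o(\Lambda)}$ for $|w|<1$. Then (\ref{schwarz}) and the inequality $\log|w|\le-\frac12(1-|w|^2)$ give
\begin{equation}
|B-B_N|\le\exp\Big[\Lambda\Re V-\frac{2N\Re t_0\,\Re t}{|\bar t_0+t|^2}+o(\Lambda)\Big].
\label{pointwise}
\end{equation}
Fix a large $K$. The part of the contour with $|t|\le K$ lies on $\Gamma_\theta$. There, by (\ref{scale}), the fraction in (\ref{pointwise}) equals $(1-\nu)\Lambda\Re t+o(\Lambda)$, and so
\begin{equation}
|e^{-xp}(B-B_N)|\le\exp[\Lambda\Re\psi(t)+o(\Lambda)].
\label{ints}
\end{equation}
On the part with $|t|>K$, Lemma \ref{geom}(i) gives $|t|\le2|t_0|$ and $\Re t\ge c|t|$, where $c>0$ depends only on $\theta$. The fraction is then at least $c'K\Lambda$, with $c'>0$ independent of $K$, while $V$ and $P$ are bounded. For $K$ large, this part contributes less than $e^{-(h(x)+1)\Lambda}$.

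By (\ref{tail}), the omitted part of $C_\theta$ contributes at most $\exp[(\sigma(\theta)-s_x)r_\theta\Lambda+o(\Lambda)]$. The coefficient of $\Lambda$ here is the value of $\Re\psi$ at the end of $\Gamma_\theta$. By (\ref{psimax}), the three contributions add up to at most $e^{-(h(x)+o(1))\Lambda}$.
\end{proof}

\subsection{No Method Does Better}

The extremal function is built from the inverse Laplace transform of $e^{-\Lambda H}$. For $\phi=\arg m\in(-\gamma\pi/2,\gamma\pi/2)$, put
\begin{equation}
\beta(m)=\frac1{2\pi i}\int e^{ym-\Lambda H(y)}\,\frac{dy}{y^2},
\end{equation}
integrated along any line in $\Pi_\phi$ parallel to $\partial\Pi_\phi$, in the direction of increasing $\arg y$. We have $|e^{-\Lambda H}|\le1$ in $G$. So the ends of the line can be bent slightly, within $G$, into the region where $e^{ym}$ decays. The bent contour serves for all nearby $\phi$, which shows that $\beta$ is analytic in the sector.

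Letting the line tend to $\partial\Pi_\phi$ gives the first bound below. Taking the line through $X(t)$ and using Lemma \ref{geom}(iv) gives the second:
\begin{equation}
|\beta(m)|\le Ce^{\sigma(\phi)|m|},\qquad |\beta(\Lambda P(t))|\le Ce^{\Lambda\Re(XP-t)} .
\label{beta}
\end{equation}
On the latter line, $y=X(t)$ is a saddle point of $yP-H(y)$, and it is the unique, nondegenerate maximum of the real part. Hence, locally uniformly in $t\in\Pi$,
\begin{equation}
\beta(\Lambda P(t))=\Lambda^{-1/2}(C(t)+o(1))\,e^{\Lambda(XP-t)},\qquad C(t)\neq0 .
\label{betaas}
\end{equation}

\begin{proof}[Proof of the lower bound]
Take
\[
B^*(\xi)=z^N\,e^{2N/\xi}\,\beta(m(\xi)).
\]
Fix a small $\delta>0$. For $|\xi|\ge\delta\rho$, equation (\ref{z}) and $N/\rho^3=o(\Lambda)$ give $|z^Ne^{2N/\xi}|=e^{o(\Lambda)}$. So (\ref{bound}) holds there by (\ref{beta}).

For $|\xi|<\delta\rho$, write $\xi$ in the form (\ref{map}); then $|t|$ is large when $\delta$ is small. By (\ref{scale}) and Lemma \ref{geom}(i), $2N/\xi=(1-\nu)\Lambda(t+O(1/t))$. With $|z|<1$ and (\ref{beta}), this yields
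\[
|B^*|\le C\exp\big[\Lambda(\Re V+O(1/|t|))\big].
\]
The coefficient of $\Lambda$ tends to $0$ with $\delta$. Thus (\ref{bound}) holds on all of $\Pi$, and (\ref{lower}) applies.

Use $v=m/\Lambda$ as the variable of integration in $f^*(x)$. In a fixed disk about $v_0=H'(x)$, the integrand is zero-free by (\ref{betaas}), and $\Lambda^{-1}$ times the logarithm of its modulus tends to $\Re\psi$. By Lemma \ref{saddle}, a short segment of $C_\theta$ through $v_0$ contributes $e^{-(h(x)+o(1))\Lambda}$ in modulus.

The estimates in the proof of the upper bound use only (\ref{bound}) and the behavior of $p$ on $C_\theta$. They therefore apply to $B^*$, whose approximant is zero. By the strict inequality in (\ref{psimax}), the rest of the contour contributes exponentially less. Hence $|f^*(x)|=e^{-(h(x)+o(1))\Lambda}$.
\end{proof}

\subsection{Closed Form for Constant Type}

For constant $\sigma$, the domain $G$ is bounded by a circular arc and two tangent half-lines. Schwarz's method for circular triangles \cite{Nehari} then gives the map.

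\begin{proposition}\label{closed}
Let $\sigma$ be constant and $\mu=\gamma/2$. Let
\[
Y(t)=t^{-\mu}\,{}_2F_1\Big(\frac\mu2,\frac{\mu+1}2;\mu+\frac32;-\frac1{t^2}\Big),\qquad t\in\Pi,
\]
continued to the left half-plane through the segment $(-i,i)$. Then
\[
X(\kappa t)=\sigma\,\frac{Y(-t)}{Y(t)},\qquad P(\kappa t)=\nu\kappa^{-\gamma}\,Y(t)^2,\qquad
\kappa^{\gamma+1}=-2\nu\sigma\,Y(0)Y'(0).
\]
\end{proposition}

\begin{proof}
By symmetry, the ends of the arc are $X(\pm i\kappa)$ for some $\kappa>0$. Put $y=P^{1/2}$. Then $Q=y''/y$ is $-\frac12$ times the Schwarzian derivative of $X$, so by reflection it is analytic in $\mathbb C\setminus\{\pm i\kappa\}$.

Near $\pm i\kappa$, the function $y$ and its reflected continuations are continuous and nonzero. Cauchy's estimate gives $Q=o(|t\mp i\kappa|^{-2})$, so the poles are at most simple. At infinity, $y\sim\nu^{1/2}t^{-\mu}$ and $Q\sim\mu(\mu+1)t^{-2}$. Hence
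\[
(t^2+\kappa^2)\,y''=\mu(\mu+1)\,y .
\]
The solution that decays at infinity is a multiple of $Y(t/\kappa)$, which gives $P$. Reflection in the arc gives $X(t)X(-t)=\sigma^2$, and differentiating this gives $X(t)=\sigma y(-t)/y(t)$. The value of $\kappa$ follows from $X'(0)P(0)=1$.
\end{proof}

\section{Borel Surfaces With a Cusp at Infinity}

\subsection{The Order-Dependent Transform}

Put $\zeta=b\xi$, so that $\sigma m=\Lambda e^{\zeta-L}$. Fix $x\in G$ and take $\theta=-\arg x$. In this case the region to be uniformized is the strip $0<\Re\zeta<L$, and the map is elementary.

{\bf Order-dependent approximant (cusp):}
\begin{equation}
w=\frac{\sin\frac{\pi(\zeta-b)}{2L}}{\sin\frac{\pi(\zeta+b)}{2L}},\qquad B_N=[B]_N,\qquad
f_N(x)=\int_{C_\theta,\ \Re\zeta<L}e^{-xp}B_N\,dp .
\label{methodc}
\end{equation}
For $L>b$, the variable $w$ maps the strip onto the unit disk and vanishes at $\zeta=b$. As $L\to\infty$ with $\zeta$ fixed, it tends to $z$.

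\begin{proof}[Proof of the upper bound]
Put $d=L-\Re\zeta$. A direct computation gives
\begin{equation}
1-|w|^2=\frac{\sin(\pi d/L)\,\sin(\pi b/L)}{\big|\sin\frac{\pi(\zeta+b)}{2L}\big|^2}.
\label{w2}
\end{equation}
On the disk $|w|\le1-1/N$ this forces $|\Im\zeta|=O(L^2)$. So by (\ref{bound}), $|B|\le e^{\Lambda+o(\Lambda)}$ on that disk, and also on the truncated contour. It follows that, on the contour,
\begin{equation}
|B-B_N|\le e^{\Lambda+o(\Lambda)}|w|^N .
\end{equation}
For $|w|\le1-1/N$ this is (\ref{schwarz}) on the smaller disk. At the other points of the contour $|w|^N\ge1/4$, and $B$ and $B_N$ are each at most $e^{\Lambda+o(\Lambda)}$.

On the contour, the denominator in (\ref{w2}) is at most $1+o(1)$. Therefore
\[
-N\log|w|\ge\tfrac N2(1-|w|^2)\ge(1+o(1))\,\Lambda\,\frac L\pi\sin\frac{\pi d}L .
\]
Fix a large $K$. For $0\le d\le K$ we obtain
\begin{equation}
|e^{-xp}(B-B_N)|\le\exp\Big[\Lambda\Big(1-d-\frac{|x|}\sigma e^{-d}\Big)+o(\Lambda)\Big].
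\label{intc}
\end{equation}
The coefficient of $\Lambda$ has the unique maximum $-h(x)$, at $d=h(x)$.

For $K\le d\le L-K$, the integrand is at most $e^{(1-K+o(1))\Lambda}$. On the remaining bounded part of the contour, $w\to z$, so $|w|^N\le e^{-cN}$ with $c>0$; and $\Lambda=o(N)$. Finally, by (\ref{tail}), the omitted part of $C_\theta$ obeys the bound (\ref{intc}) with $d=0$.
\end{proof}

\subsection{No Method Does Better}

The natural extremal function is $w^N$, but it has poles in $\Pi$. We use instead a truncated integral representation of its approximate logarithm. Put $\eta=\zeta/L=u+i\tau$. The partial fraction expansion of the cotangent gives
\[
g(\eta):=\frac1\eta-\frac\pi2\cot\frac{\pi\eta}2=\int_0^\infty\frac{2\sinh k\eta}{e^{2k}-1}\,dk,\qquad|u|<2 .
\]
Let $g_L$ be the entire function obtained by stopping this integral at $k=L/2$. For $u\ge0$ we have $\Re g_L(\eta)\le g_L(u)$, and
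\begin{align}
g_L(u)&\le u&&(0\le u\le1),\label{g1}\\
|g(\eta)-g_L(\eta)|&\le Ce^{-L/4}&&(0\le u\le\tfrac32),\label{g2}\\
g_L(u)&\le uL\,e^{L(u-3/2)/2}&&(u\ge\tfrac32).\label{g3}
\end{align}
The first bound holds because $g$ is convex on $[0,1]$ with $g(0)=0$ and $g(1)=1$. The second is a tail estimate. The third follows from $2\sinh(ku)/(e^{2k}-1)\le ue^{k(u-2)}$, valid for $u\ge1$.

\begin{proof}[Proof of the lower bound]
Take
\[
B^*=z^N\exp[A\,g_L(\eta)+\Lambda\,q(\eta)],\qquad A=\frac{2bN}L=\frac{4L\Lambda}{\pi^2},\qquad q(\eta)=\eta+3\eta(\eta-1).
\]
Here $\Re q=u+3u(u-1)-3\tau^2$. With $d=L(1-u)$, the bound (\ref{bound}) reads
\[
\Lambda^{-1}\log|B^*|\le e^{-d}+o(1).
\]
We check it on all of $\Pi$, for large $L$.

If $|\eta|\le\frac12$, then (\ref{z}) gives $N\log|z|\le-3Au$. By (\ref{g1}), $\log|B^*|\le-2Au+\Lambda u\le0$.

If $u\ge\frac32$, then (\ref{g3}) gives $\Lambda^{-1}\log|B^*|\le uL^2e^{L(u-3/2)/2}+3u^2\le e^{L(u-1)}$.

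In the remaining region, $N\log z=-A/\eta+O(N/L^3)$ and $N/L^3=o(\Lambda)$. So (\ref{g2}) gives, uniformly,
\begin{equation}
\Lambda^{-1}\log|B^*|=-\frac{2L}\pi\,\frac{\sin\pi u}{\cosh\pi\tau-\cos\pi u}+\Re q+o(1).
\label{Bstar}
\end{equation}
Suppose first that $u\le1$, and put $\chi=\cosh^{-2}(\pi\tau/2)$. Then $\chi\ge1-3\tau^2$, so $\Re q\le u\chi$. Since $\sin\pi u\ge\pi u(1-u)$, the first term in (\ref{Bstar}) is at most $-u\chi d$. The sum of the two is at most $u\chi(1-d)\le e^{-d}$.

Suppose next that $1\le u\le\frac32$, so that $d=-|d|$. The sum of the two terms is at most
\[
\frac{2L}\pi\tan\frac{\pi|d|}{2L}+1+\frac{6|d|}L .
\]
For $|d|\le\log L$ this is $1+|d|+o(1)$. For larger $|d|$ it is at most $1+2|d|$. In both cases it is at most $e^{|d|}+o(1)$. Hence (\ref{lower}) applies.

Now use $v=\zeta-L$ as the variable of integration in $f^*(x)$. For bounded $v$, the right side of (\ref{Bstar}) tends to $1+\Re v$. So Lemma \ref{saddle} applies with
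\[
\psi(v)=1+v-\frac x\sigma e^v .
\]
The saddle point $v_0=\log(\sigma/x)$ lies on $C_\theta$, and $\Re\psi(v_0)=-h(x)$. The estimates of the upper bound apply to $B^*$, whose approximant is zero, and show that the rest of the contour contributes exponentially less. Thus $|f^*(x)|=e^{-(h(x)+o(1))\Lambda}$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Comparison With the Fixed Uniformizing Map}

\begin{proof}[Proof of Theorem \ref{fixed}]
For $y>0$ put $\lambda_N(y)=\min_{\xi>0}\,[y\,m(\xi)+2N/\xi]$. For a sector, $\lambda_N(y)=\Lambda y^\nu$. For a cusp, let $k=4/\pi^2$ and $v=b\xi-L$. Then $2N/\xi=A-k\Lambda v+o(\Lambda)$ for bounded $v$, and by convexity
\[
\lambda_N(y)=A+k\Lambda\Big(1+\log\frac y{k\sigma}+o(1)\Big).
\]

{\it The coefficients.} Let $0<\sigma_1<\sigma$. We claim that $|\hat c_n|\ge e^{\lambda_n(\sigma_1)}$ for infinitely many $n$. For real $\xi>1$ we have $z\le e^{-2/\xi}$, and $\lambda_n(\sigma_1)\le\sigma_1m(\xi+\delta)+2n/(\xi+\delta)$ for any $\delta>0$. If the claim failed, we would get
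\[
e^{\sigma m(\xi)}\le Ce^{\sigma_1m(\xi+\delta)}\sum_ne^{-2n\delta/(\xi(\xi+\delta))}=O(\xi^2)\,e^{\sigma_1m(\xi+\delta)} .
\]
For small $\delta$ this is false as $\xi\to\infty$.

{\it The integrals, for a sector.} Since $z^N$ is bounded, we may rotate the contour to $\arg\xi=-\nu\arg x$. In the variable $v=\xi/\rho$, the limiting phase of $J_N$ is $-xv^\gamma-\gamma\nu^{1+1/\gamma}/v$. On the ray, both terms are negative multiples of $e^{i\nu\arg x}$. So the real part has a single maximum, at a nondegenerate saddle point, where the phase equals $-x^\nu$. Small $|v|$ is negligible by (\ref{z}), and large $|v|$ by the decay of $e^{-xp}$. Lemma \ref{saddle} gives $\log|J_N|=-\Lambda\Re x^\nu+o(\Lambda)$.

{\it The integrals, for a cusp.} Take $\theta=-\arg x$ and remove the factor $e^{-A}$. The limiting phase is then $kv-xe^v/\sigma$, whose real part has a single maximum on $C_\theta$, at a nondegenerate saddle point. Very negative $\Re v$ is negligible because $|z|$ increases along the contour outside a fixed compact set, on which $|z|^N\le e^{-cN}$. Large $\Re v$ is negligible because $N\log|z|\le-A+k\Lambda\Re v+o(\Lambda)$ there. Lemma \ref{saddle} gives $\log|J_N|=-\lambda_N(|x|)+o(\Lambda)$.

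Combining these estimates and letting $\sigma_1\to\sigma$, we find
\[
\limsup_{N\to\infty}\Lambda^{-1}\log|\hat c_NJ_N|\ge-h_0(x).
\]
Since $\hat c_NJ_N=U_{N+1}-U_N$ and $\Lambda_{N+1}\sim\Lambda_N$, the bound on the error follows.

For a cusp, $h_0<h$ is immediate. For a sector, $h-h_0$ is bounded and harmonic in $G$, and tends to $\sigma^\nu$ at infinity. On $\partial G$ it equals $\sigma^\nu-\Re x^\nu$, which is nonnegative on the circular arc. On the half-lines, $|x|=\sigma/\sin\alpha$ and $|\arg x|=(\gamma+1)\pi/2-\alpha$, with $0<\alpha\le\pi/2$. There $\Re x^\nu=\sigma^\nu\sin(\nu\alpha)/\sin^\nu\alpha\le\sigma^\nu$. The maximum principle gives $h>h_0$.
\end{proof}

\section{Configurations of Borel Singularities}
\label{examples}

We now check (\ref{A}) and compute the constants for the main configurations of \cite{CD21,CD22}. In each case $p$ is bounded on bounded parts of $\{\Re\xi\ge\epsilon\}$, so only large $\xi$ matters. We take $\sigma$ constant.

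\subsection{One Borel Singularity}

The plane cut along $(-\infty,-1]$ has $p=4z/(1-z)^2=\xi^2-1$. This is a sector with $\gamma=2$ and $a=1$, so $\Lambda_N=3N^{2/3}$. In Proposition \ref{closed},
\[
Y=\tfrac32\big[(1+t^2)(\tfrac\pi2-\arctan t)-t\big],\qquad\kappa^3=\tfrac32\pi\sigma .
\]
Setting $t=\tan(\varphi/2)$, we obtain for real $x>\sigma$
\begin{equation}
\log E_N(x)\sim-3N^{2/3}\Big(\frac{3\pi\sigma}2\Big)^{1/3}\tan\frac\varphi2,\qquad
\varphi+\sin\varphi=\pi\,\frac{x-\sigma}{x+\sigma}.
\label{kepler}
\end{equation}
The second relation is Kepler's equation with unit eccentricity, in the variable $\pi-\varphi$.

\medskip
\noindent{\bf Comments:}
\begin{itemize}[label=$\circ$]
\item The exponent guaranteed by the standard conformal map is at most $3N^{2/3}(x^{1/3}-\sigma^{1/3})$. As $x\to\sigma$, the ratio $h/h_0$ tends to $\frac{3\pi}8(\frac{3\pi}2)^{1/3}\approx1.98$.
\item On the Stokes lines $\arg x=\pm\pi$, the standard conformal method can diverge for $\sigma<|x|<8\sigma$. The approximants (\ref{methods}) converge there for every $B\in\mathcal B$.
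\item As $\sigma\to0$, the exponent in (\ref{kepler}) tends to $3(N^2x)^{1/3}$. This is the Pad\'e-Borel exponent found in \cite{CD20} for $(1+p)^\alpha$, written for $N$ coefficients.
\end{itemize}

A hypergeometric Borel transform continues to a larger surface, on which $p=0$ is singular except on the first sheet. This surface is uniformized by $p=\vartheta_2^4(z)/\vartheta_4^4(z)$, where $z$ is the nome of the Jacobi theta functions. Jacobi's transformation gives
\begin{equation}
\vartheta_2(z):\vartheta_3(z):\vartheta_4(z)=\vartheta_4(\tilde z):\vartheta_3(\tilde z):\vartheta_2(\tilde z),\qquad
\log\tilde z=\frac{\pi^2}{\log z}=-\frac{\pi^2\xi}2+O(1/\xi).
\label{jacobi}
\end{equation}
So $p=1/(16\tilde z)+O(1)$. The end is a cusp with $a=1/16$ and $b=\pi^2/2$, and $\Lambda_N\sim\pi^4N/(4\log^2N)$.

\subsection{Two or More Borel Singularities}

For two radial cuts starting at $e^{\pm i\alpha}$, the map in \cite{CD21} becomes $p=a(1-\xi^{-2})\,\xi^{2\alpha/\pi}$. This is a sector with
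\[
\gamma=\frac{2\alpha}\pi,\qquad a=\Big(\frac\alpha\pi\Big)^{\alpha/\pi}\Big(1-\frac\alpha\pi\Big)^{1-\alpha/\pi}.
\]
For $k$ symmetric cuts, $p=2^{2/k}z(1-z^k)^{-2/k}$ is a sector with $\gamma=2/k$ and $a=k^{-2/k}$.

Now let $S$ be any finite set of at least two points, with $0\notin S$, and take the universal covering of $\mathbb C\setminus S$. The Laplace ray ends at a parabolic fixed point. Choose the half-plane coordinate $\zeta$ so that a loop around infinity acts as $\zeta\to\zeta+2\pi i$, and so that the base point is a real number $b$. Then $p$ is an analytic function of $e^{-\zeta}$ in the punctured unit disk, with a simple pole at the center. After a rotation of $p$, and the opposite rotation of $x$, we have $p=ae^\zeta+O(1)$ for $\Re\zeta\ge\epsilon$. So (\ref{A}) holds with $\xi=\zeta/b$.

For $S=\{\pm1\}$, the upper half of the $p$ plane lifts to an ideal triangle with vertices $\zeta=0,\,i\pi,\,\infty$, up to a vertical translation. The base point is the midpoint of its semicircular side. Hence $b=\pi/2$ and $\Lambda_N\sim\pi^3N/(4\log^2N)$.

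The same conclusion holds if $0\in S$ is regular on the first sheet only. In that case $z=e^{2\pi i\tau}$, where $\tau$ is an upper half-plane coordinate on the universal covering, and we may put the cusp at $\tau=0$. Then $\zeta$ can be taken to be a positive multiple of $i/\tau$, while $\xi=i\cot\pi\tau$. So $\zeta=b\xi+O(1/\xi)$ for some $b>0$, and (\ref{A}) follows.

\subsection{Repeated Borel Singularities}

For singularities at all points of $i\mathbb Z$, with the origin regular on the first sheet, the uniformization of \cite{CD22} can be written as
\[
p=\frac2\pi\log\frac{\vartheta_3(z)}{\vartheta_4(z)} .
\]
By (\ref{jacobi}), $p=\pi\xi/4+O(1)$ for $\Re\xi\ge\epsilon$. The end is therefore a sector, with $\gamma=1$ and $a=\pi/4$, and
\[
\log E_N(x)\sim-\sqrt{2\pi N}\;h(x).
\]

\noindent{\bf Comment:}
\begin{itemize}[label=$\circ$]
\item The plane cut from $\pm i$ has the same function $h$, with $\Lambda_N=2\sqrt N$. So for a lattice, analyticity on all the higher sheets improves the exponent by exactly the factor $\sqrt{\pi/2}$. For finitely many singularities it changes the order of the exponent, to $N/\log^2N$.
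\end{itemize}

\section{Conclusions}

The accuracy with which $N$ coefficients determine a Borel sum is governed by two separate quantities. The Borel surface fixes the scale $\Lambda_N$, and the growth of the Borel transform fixes the potential $h$ in the physical plane. For constant positive type, uniformizing the whole surface loses part of the resulting exponent at every $x$. The order-dependent maps (\ref{map}) and (\ref{methodc}) recover all of it, and no method can guarantee more.

These are worst-case statements about the leading exponent. They make no prediction at small $N$, and a function with further structure may be summed faster. An example is $(1+p)^\alpha$, whose Riemann surface is the whole plane of $\log(1+p)$ and lies outside the hyperbolic setting treated here. In any particular application, the growth bound (\ref{B}) must be established separately.

\end{document}
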